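\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the Bochi--Navas theorem\\ on cocycles with zero Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bochi and Navas proved that a vector bundle automorphism with uniform subexponential growth can be perturbed so as to preserve a Riemannian norm. Their elementary proof finds the perturbation by solving a quadratic matrix equation, and estimates it by operator monotonicity of the square root. We show that the equation can be bypassed. The most obvious correction, a quotient of two positive matrices, is already close to the identity, because it is almost orthogonal and has positive eigenvalues.
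\end{abstract}

\section{The theorem}

Let $F$ be a homeomorphism of a compact metric space $\Omega$. Let $V$ be a real vector bundle of rank $d$ over $\Omega$. (If the rank is not constant, let $d$ be its maximum; our estimates are made fibre by fibre.) A \emph{Riemannian norm} on $V$ is the norm of a continuous family of inner products on the fibres $V_\omega$. Fix a reference Riemannian norm $\|\cdot\|$. Operator norms, transposes $L^*$ and orthonormal bases always refer to it. \emph{Positive} operators are symmetric and positive definite.

Let $A$ be an automorphism of $V$ over $F$, that is, a continuous family of linear isomorphisms $A(\omega)\colon V_\omega\to V_{F\omega}$. Write $A^n(\omega)$ for the restriction of $A^n$ to $V_\omega$. The distance between two automorphisms over $F$ is $\sup_\omega\|A(\omega)-B(\omega)\|$. One says that $A$ has \emph{uniform subexponential growth} if
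\[
\lim_{n\to+\infty}\frac1n\sup_\omega\log\|A^n(\omega)\|
=\lim_{n\to+\infty}\frac1n\sup_\omega\log\|A^n(\omega)^{-1}\|=0 .
\]
This is the condition $\lambda^+=\lambda^-=0$ of \cite{BN}. As recalled there, it is equivalent to the vanishing of all Lyapunov exponents of all ergodic measures.

\begin{theorem}[Bochi--Navas {\cite[Theorem 1.1]{BN}}]\label{main}
Suppose that $A$ has uniform subexponential growth.
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is a Riemannian norm $N$ on $V$ such that
\begin{equation}\label{almost}
e^{-\eps}N(v)<N(Av)<e^{\eps}N(v)\qquad\text{for all nonzero }v\in V.
\end{equation}
\item[(b)] There are automorphisms over $F$, arbitrarily close to $A$, each of which preserves some Riemannian norm.
\end{enumerate}
\end{theorem}

Part (a) is standard. The difficulty in (b) is that $N$ may become very distorted as $\eps\to0$, whereas the perturbation must be small in the fixed norm $\|\cdot\|$.

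\paragraph{Previous proofs.}
Avila, Bochi and Damanik \cite{ABD1,ABD2} treated $\mathrm{SL}(2,\mathbb R)$-cocycles under extra assumptions on $F$. Bochi and Navas gave two general proofs. The one in \cite{BNgeo} uses barycentres and transvections in nonpositively curved spaces. It also covers other structure groups and noninvertible base maps, which we do not consider.

The one in \cite{BN} is the simplest that I know of. It obtains (a) from a Lyapunov norm. For (b), let $R$ and $Q$ be the positive operators representing the forms $N(v)^2$ and $N(Av)^2$. The authors look for a \emph{positive} solution of $P^*QP=R$ and derive
\begin{equation}\label{BNformula}
P=Q^{-1/2}\bigl(Q^{1/2}RQ^{1/2}\bigr)^{1/2}Q^{-1/2}.
\end{equation}
Following Pedersen and Takesaki \cite{PT}, they then bound $P$ above and below by two chains of operator inequalities. These rest on the operator monotonicity of the square root, which they quote. Their perturbation is $AP$.

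\paragraph{What is new.}
We keep the Lyapunov norm and give a new proof of (b), using the perturbation
\[
\tilde A=A\,Q^{-1/2}R^{1/2}.
\]
It differs from $AP$ unless $Q$ and $R$ commute. It visibly preserves $N$, and one trace computation shows that it is close to $A$. There is no matrix equation to solve, and neither formula \eqref{BNformula} nor the calculus of operator inequalities is needed. The estimate is a quantitative form of the following remark:
\begin{center}
\emph{an orthogonal matrix whose eigenvalues are all real and positive is the identity.}
\end{center}
This remark does not involve the distortion of $N$, which is why the distortion does no harm.

I claim no novelty for the matrix facts themselves. The similarity in Step~3 below is a standard device, familiar from proofs of operator monotonicity. Bounds on quotients of square roots that do not depend on the condition number are known in numerical linear algebra; see Mathias \cite{M}. No result from these sources is used.

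\section{The proof}

We need only the spectral theorem and its usual consequence, that a positive matrix $G$ has a unique positive square root $G^{1/2}$. This root is continuous in $G$. Indeed, if $G_k\to G$, then the roots $G_k^{1/2}$ are bounded, and each of their limit points is a positive square root of $G$. By working in local orthonormal frames, we get the same statement on $V$.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: the norm.} As in \cite{BN}, take the Lyapunov norm of Pesin theory \cite[p.~667]{KH}:
\[
N(v)^2=\sum_{n\in\Z}e^{-\eps|n|}\,\|A^nv\|^2 .
\]
By hypothesis there is a constant $C$ with $\|A^n(\omega)\|\le Ce^{\eps|n|/4}$ for all $n\in\Z$ and all $\omega$. So the series converges uniformly on unit vectors, and $N$ is a Riemannian norm. Replacing $v$ by $Av$ shifts the index, which multiplies each weight by $e^{\eps}$ or $e^{-\eps}$. Hence $e^{-\eps/2}N(v)\le N(Av)\le e^{\eps/2}N(v)$, which proves (a).

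\medskip\noindent
\textbf{Step 2: the perturbation.} Take the square roots of the positive operators representing $N(v)^2$ and $N(Av)^2$. This gives positive operators $S$ and $T$ on each fibre $V_\omega$, continuous in $\omega$, such that
\[
N(v)=\|Sv\|,\qquad N(Av)=\|Tv\| .
\]
Put $\tilde A=AT^{-1}S$. This is an automorphism over $F$, and it preserves $N$:
\[
N(\tilde Av)=\|T\,T^{-1}Sv\|=N(v).
\]

\medskip\noindent
\textbf{Step 3: it is small.} Fix a fibre, and let $L=ST^{-1}$, the transpose of $T^{-1}S$. Taking $v=T^{-1}w$ in \eqref{almost} gives
\begin{equation}\label{L}
e^{-\eps}\|w\|\le\|Lw\|\le e^{\eps}\|w\|\qquad\text{for all }w.
\end{equation}
The eigenvalues of $L$ are real and positive, because $L$ is similar to the positive operator $T^{-1/2}ST^{-1/2}$. By \eqref{L}, each of them is at least $e^{-\eps}$. So, for any orthonormal basis $(u_i)$,
\begin{equation}\label{trace}
\begin{split}
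\|L-I\|^2\le\sum_i\|Lu_i-u_i\|^2
&=\sum_i\|Lu_i\|^2-2\tr L+d\\
&\le d\,(e^{2\eps}-2e^{-\eps}+1)=:\delta(\eps)^2 .
\end{split}
\end{equation}
Now $\tilde A-A=A(L-I)^*$, and transposition preserves the operator norm. Therefore
\[
\sup_\omega\|\tilde A(\omega)-A(\omega)\|\le\delta(\eps)\,\sup_\omega\|A(\omega)\| .
\]
The right side tends to $0$ as $\eps\to0$. This proves (b).
\end{proof}

\section{Complements}

The proof is complete, and the applications in \cite[Section 2]{BN} use only the statement of Theorem~\ref{main}. We now check that the further information which \cite{BN} draws from its proof is not lost, and explain why $S$ and $T$ were chosen symmetric.

\paragraph{Conjugacy.}
A \emph{conjugate} of $A$ is an automorphism $UAU^{-1}$, where $U$ is an automorphism of $V$ over the identity. An automorphism is \emph{isometric} if it preserves $\|\cdot\|$. Both halves of \cite[Theorem 1.5]{BN} follow from a single explicit isometry.

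\begin{corollary}
If $A$ has uniform subexponential growth, then $A$ has conjugates arbitrarily close to isometric automorphisms, and $A$ is a limit of conjugates of isometric automorphisms.
\end{corollary}

\begin{proof}
Regard $S$, $T$ and $L$ as automorphisms of $V$ over the identity. Since $\|SAv\|=N(Av)=\|Tv\|$, the automorphism $O=SAT^{-1}$ is isometric. We have
\[
SAS^{-1}=OL^{-1},\qquad S^{-1}OS=\tilde A .
\]
By \eqref{L} and \eqref{trace}, $\|L^{-1}-I\|\le e^{\eps}\delta(\eps)$ on every fibre. So the first identity gives the first claim. The second identity gives the second claim.
\end{proof}

\paragraph{Dependence on parameters.}
As in \cite[Remark 1.4]{BN}, $N$ and $\tilde A$ depend continuously on $(\eps,A)$, where $\eps>0$ and $A$ has uniform subexponential growth. To see this, choose $k\ge1$ with $\sup_\omega\|A^{\pm k}(\omega)\|<e^{\eps k/4}$. These inequalities persist near $(\eps,A)$. By submultiplicativity, the constant $C$ in Step~1 can therefore be chosen locally uniformly, and the series converges locally uniformly in $(\eps,A)$. The operations in Step~2 are continuous.

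\paragraph{A dimension-free constant.}
Theorem~\ref{main} asserts no rate. However, the proof in \cite{BN} gives the factor $e^\eps-1$ in place of our $\delta(\eps)\sim2\sqrt{d\eps}$. A reader who wants that factor can return to the operator \eqref{BNformula}, and still needs no operator inequalities.

In our notation $P=T^{-1}HT^{-1}$, where $H=(TS^2T)^{1/2}$. Thus $P$ is positive. Since $\|Hw\|=\|STw\|$ for all $w$,
\[
N(APv)=\|HT^{-1}v\|=\|Sv\|=N(v).
\]
Apply this to an eigenvector, $Pv=\lambda v$. It gives $\lambda=N(v)/N(Av)$, which lies in $(e^{-\eps},e^{\eps})$ by \eqref{almost}. As $P$ is symmetric, $\|P-I\|<e^{\eps}-1$.

\paragraph{Why symmetric factors.}
Step~2 works for any continuous factors $S$ and $T$ of the two norms. Symmetry is what lets Step~3 pass from $ST^{-1}$, which \eqref{almost} controls, to $T^{-1}S$, which is the correction. For triangular (Gram--Schmidt) factors this passage fails. For example,
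\[
T=\begin{pmatrix}1&0\\0&k^2\end{pmatrix},\quad
S=\begin{pmatrix}1&k\\0&k^2\end{pmatrix}
\quad\text{give}\quad
ST^{-1}=\begin{pmatrix}1&1/k\\0&1\end{pmatrix},\quad
T^{-1}S=\begin{pmatrix}1&k\\0&1\end{pmatrix}.
\]
As $k\to\infty$, the first quotient tends to the identity and the second is unbounded.

\end{document}
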